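\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\DeclareMathOperator{\conv}{conv}

\title{Large holes in Horton sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horton sets are the standard examples of large point sets in $\R^d$ without large empty convex polytopes. Those built from digital almost nets have no such polytope with more than $4^{d+o(d)}$ vertices. We prove that every sufficiently large Horton set has one with $2\cdot 3^{d-1}$ vertices. This is sharp for $d\le 2$, and improves on the earlier lower bounds of order $2^d$. We also show that a weak form of the net property is necessary for a Horton set to avoid large holes.
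\end{abstract}

\section{Introduction}
A subset $S$ of a finite set $P\subset\R^d$ is a \emph{hole} of $P$ if no point $p\in P$ belongs to $\conv(S\setminus\{p\})$. That is, $S$ is the vertex set of a polytope that contains no other point of $P$. A subset $Q$ is an \emph{island} of $P$ if $P\cap\conv Q=Q$.

For a finite $S\subset\R^d$, put $S^+\eqdef\conv S+\R_{\ge0}e_d$ and $S^-\eqdef\conv S-\R_{\ge0}e_d$. Both are empty if $S$ is. We say that $A$ lies \emph{deep below} $B$ if
\begin{equation}\label{eq:deep}
\begin{aligned}
p\in(S\cup B)^+&\implies p\in S^+&&\text{for all }p\in A\text{ and }S\subseteq A,\\
p\in(S\cup A)^-&\implies p\in S^-&&\text{for all }p\in B\text{ and }S\subseteq B.
\end{aligned}
\end{equation}
Informally, each of the two sets sees the other as a point at vertical infinity. A finite set is \emph{layered} if it has at most one point, or if it is a union of two non-empty layered sets, one deep below the other. Write $\pi_i$ for the projection onto the first $i$ coordinates. We call $P\subset\R^d$ a \emph{Horton set} if its points have distinct first coordinates and $\pi_i(P)\subset\R^i$ is layered for each $i=1,\dotsc,d$.

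This definition is broader than the customary one. The two parts may have any sizes, and they need not alternate. In particular, every subset of a Horton set is a Horton set.

Valtr \cite{valtr} asked for the largest number $h(d)$ such that all sufficiently large sets in general position in $\R^d$ have a hole of size $h(d)$. It is known that $h(2)=6$ \cite{horton,gerken,nicolas}. Valtr proved that $2d+1\le h(d)\le d^{d+o(d)}$ and $h(3)\le 22$. Bukh, Chao and Holzman \cite{bch} found a way to turn a digital net into a set without large holes. Applied to the almost nets of Bukh and Chao \cite{bc}, it gives $h(d)=O(4^d d\log d)$. All these upper bounds come from Horton sets (see Section~\ref{sec:classical}).

The bound in \cite{bch} is, up to a polynomial, a product of two factors of $2^d$. One comes from halving the hole once in each coordinate, and the other from the net. The earlier lower bounds account only for the first factor. Bukh, Chao and Holzman state, without details, that large sets of the form they use have holes of size $2^d$. Balko, Scheucher and Valtr \cite{bsv} find holes of size $3\cdot2^{d-1}$ in Valtr's sets. So one might hope that a better substitute for nets would give $h(d)\le 2^{d+o(d)}$. We show that there is no such substitute.

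\begin{theorem}\label{thm:main}
For every $d\ge1$, every sufficiently large Horton set in $\R^d$ has a hole of size $2\cdot3^{d-1}$.
\end{theorem}

For $d=1,2$ the theorem gives the exact values $2$ and $6$. For $d=3$ it gives $18$, whereas Valtr's sets have no hole with more than $22$ points. General position is not assumed, and the holes survive every sufficiently small perturbation of the set.

The number $3^{d-1}$ is the number of faces of a $(d-1)$-dimensional cube. We assemble the hole from $2^{d-1}$ pieces, one for each vertex of the cube, each consisting of points that are visible from the direction of that vertex. Any single piece may be small. However, an exact identity shows that the average size of a piece is $2\cdot(3/2)^{d-1}$, no matter how the points are arranged. The geometric step (Claim~\ref{claim:project}) is a converse to the lemmas used in \cite{bch,conlon_lim} to place a point inside a convex hull.\medskip

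The identity requires certain dyadic boxes to be non-empty, which the definition of a Horton set does not guarantee. Our second result supplies such boxes. A \emph{dyadic interval} is a set of integers of the form $\{a2^j,\dotsc,(a+1)2^j-1\}$. A \emph{splitting of depth $n$} of a set $Z$ is a map $\lambda\colon Z\to\{0,\dotsc,2^n-1\}$ such that $\lambda^{-1}(I_0)$ lies deep below $\lambda^{-1}(I_1)$ whenever $I_0$ and $I_1$ are the lower and the upper halves of a dyadic interval. A \emph{grid of depth $n$} on a Horton set $Q\subset\R^d$ is a tuple $(\lambda_1,\dotsc,\lambda_d)$ in which $\lambda_i$ is a splitting of depth $n$ of $\pi_i(Q)$. As the projections are injective, we regard each $\lambda_i$ as a function on $Q$. The \emph{cells} of the grid are the $2^{nd}$ fibers of the map $(\lambda_1,\dotsc,\lambda_d)$.

\begin{theorem}\label{thm:grid}
For all positive integers $d,\ell,n$, every sufficiently large Horton set in $\R^d$ with no hole of size $\ell$ has an island that admits a grid of depth $n$ with no empty cells.
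\end{theorem}

The proof uses an analogue of the open cups and caps from the usual analysis of planar Horton sets \cite{horton,valtr,conlon_lim}.

\paragraph{Open problem.} Theorem~\ref{thm:main} falls short of a lower bound on $h(d)$, because we were unable to extend it to arbitrary sets in general position. Is $h(d)\ge2\cdot3^{d-1}$ for all $d$? For $d=2$ this is the empty hexagon theorem. We also do not know the optimal base of the exponent for Horton sets.

\section{Proof of Theorem~\ref{thm:main}}
We shall use the following immediate facts. A subset of a hole is a hole. An island of an island of $P$ is an island of $P$, and a hole of an island of $P$ is a hole of $P$. An intersection of islands is an island. If $P$ is a Horton set, then the preimage in $P$ of an island (resp.\ hole) of $\pi_i(P)$ is an island (resp.\ hole) of $P$. Throughout, $\pi$ denotes the projection that drops the last coordinate.

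The case $d=1$ is trivial, so let $d\ge2$. Put $\ell\eqdef2\cdot3^{d-1}$, and fix $n$ so large that $K\eqdef2^{n-1}$ satisfies
\begin{equation}\label{eq:K}
K-1>(d-1)\ell.
\end{equation}
Suppose that a sufficiently large Horton set has no hole of size $\ell$. By Theorem~\ref{thm:grid}, which is proved in the next section, it has an island $Q$ with a grid $(\lambda_1,\dotsc,\lambda_d)$ of depth $n$ and no empty cells. We shall reach a contradiction by finding a hole of $Q$ of size at least $\ell$.

On the real line, a set that lies deep below another lies to the left of it. So, there is a hyperplane $H=\{x_1=c\}$ that strictly separates the points with $\lambda_1<K$ from those with $\lambda_1\ge K$. Points of $Q$ on the same side of $H$ have distinct distances to $H$.

For $p\in Q$ and $i=2,\dotsc,d$, write
\[
\lambda_i(p)=2b_i(p)+\veps_i(p)\qquad\text{with }\veps_i(p)\in\{0,1\}.
\]
We call $b(p)\in\{0,\dotsc,K-1\}^{d-1}$ the \emph{block} of $p$, and $\veps(p)\in\{0,1\}^{d-1}$ the \emph{parity} of $p$. The entries of these vectors are indexed by $2,\dotsc,d$. Since no cell is empty, every combination of a block and a parity occurs on each side of $H$.

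For $\veps,\sigma\in\{0,1\}^{d-1}$, let
\[
[\veps,\sigma]\eqdef\bigl\{\eta\in\{0,1\}^{d-1}:\eta_i\in\{\veps_i,\sigma_i\}\text{ for all }i\bigr\}
\]
be the face of the cube that has $\veps$ and $\sigma$ as opposite vertices. Call $s\in Q$ \emph{$\sigma$-visible} if it is the closest to $H$ among the points $p\in Q$ that are on the same side of $H$ as $s$ and satisfy $b(p)=b(s)$ and $\veps(p)\in[\veps(s),\sigma]$. Let $V(b,\sigma)$ be the set of $\sigma$-visible points whose block is $b$.

\begin{claim}\label{claim:identity}
For every block $b$, we have $\sum_{\sigma}\abs{V(b,\sigma)}=2\cdot3^{d-1}$.
\end{claim}
\begin{proof}
Fix a side of $H$, and consider only the points on that side whose block is $b$. To a pair $(s,\sigma)$ in which $s$ is $\sigma$-visible, assign the face $[\veps(s),\sigma]$.

Each non-empty face $F$ of the cube is assigned to exactly one pair. Indeed, $s$ must be the closest point to $H$ among those with parity in $F$, and such a point exists. Then $\sigma$ must be the vertex of $F$ opposite to $\veps(s)$. For these choices, $s$ is $\sigma$-visible. As there are $3^{d-1}$ non-empty faces and two sides, the claim follows.
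\end{proof}

We next put together the visible points from $2^{d-1}$ adjacent blocks, looking at each block from the corner that they all share. For $k\in\{0,\dotsc,K-2\}^{d-1}$, define
\[
S_k\eqdef\bigcup_{\sigma\in\{0,1\}^{d-1}}V(k+\one-\sigma,\sigma),
\]
where $\one=(1,\dotsc,1)$. The union is disjoint. On $S_k$, the map $\lambda_i$ takes values in $\{2k_i,\dotsc,2k_i+3\}$.

To see that $S_k$ is a hole, we eliminate one coordinate at a time. Given an integer $a$, say that each of the four labels $2a,\dotsc,2a+3$ \emph{covers} itself, that $2a+1$ covers $2a$, and that $2a+2$ covers $2a+3$. No other label covers anything.

\begin{claim}\label{claim:project}
Let $\lambda$ be a splitting of $Z\subset\R^i$, where $i\ge2$. Suppose that $T\subseteq Z$ satisfies $\lambda(T)\subseteq\{2a,\dotsc,2a+3\}$, and that $p\in Z\cap\conv T$. Then $\pi(p)\in\conv\pi(T')$, where
\[
T'\eqdef\{s\in T:\lambda(p)\text{ covers }\lambda(s)\}.
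\]
\end{claim}
\begin{proof}
Let $I$ be a dyadic interval with lower half $I_0$. By \eqref{eq:deep}, for every $U\subseteq\lambda^{-1}(I)$,
\begin{equation}\label{eq:drop}
\text{if }\lambda(p)\in I_0\text{ and }p\in U^+,\text{ then }p\in\bigl(U\cap\lambda^{-1}(I_0)\bigr)^+.
\end{equation}
In particular, $U$ then meets $\lambda^{-1}(I_0)$. The same holds for the upper half, with $-$ in place of $+$.

Let $J$ be the smallest dyadic interval containing $2a,\dotsc,2a+3$. Since $\{2a,2a+1\}$ and $\{2a+2,2a+3\}$ are dyadic, the lower half $J_0$ of $J$ ends with $2a+1$, and the upper half starts with $2a+2$. We must have $\lambda(p)\in J$. Otherwise $\lambda(p)$ and $J$ would lie in different halves of the smallest dyadic interval containing both, contrary to \eqref{eq:drop} or to its mirror image, applied with $U=T$.

By symmetry, we may assume that $\lambda(p)\in J_0$. Then \eqref{eq:drop} gives $p\in U^+$, where $U$ consists of the points of $T$ with labels $2a$ and $2a+1$. If $\lambda(p)<2a$, then the smallest dyadic interval containing $\lambda(p)$, $2a$ and $2a+1$ has $\lambda(p)$ in its lower half and $\lambda(U)$ in its upper half. This again contradicts \eqref{eq:drop}. If $\lambda(p)=2a+1$, then $U=T'$. If $\lambda(p)=2a$, we apply \eqref{eq:drop} once more, with $I=\{2a,2a+1\}$. In both of the last two cases $p\in(T')^+$, and it remains to apply $\pi$.
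\end{proof}

\begin{claim}\label{claim:hole}
Each $S_k$ is a hole of $Q$.
\end{claim}
\begin{proof}
Suppose that $p\in Q$ lies in $\conv(S_k\setminus\{p\})$. Apply Claim~\ref{claim:project} for $i=d,d-1,\dotsc,2$ in turn, with $Z=\pi_i(Q)$, $\lambda=\lambda_i$ and $a=k_i$. We obtain a set $T\subseteq S_k\setminus\{p\}$ such that $\pi_1(p)\in\conv\pi_1(T)$, and $\lambda_i(p)$ covers $\lambda_i(s)$ for all $s\in T$ and all $i\ge2$.

Since the first coordinates are distinct, $\pi_1(T)$ has points strictly on both sides of $\pi_1(p)$. Hence, some $s\in T$ is on the same side of $H$ as $p$, and is farther from $H$ than $p$ is. Let $\sigma$ be such that $s\in V(k+\one-\sigma,\sigma)$.

If $\lambda_i(p)\ne\lambda_i(s)$ for some $i\ge 2$, then the pair $(\lambda_i(p),\lambda_i(s))$ is either $(2k_i+1,2k_i)$ or $(2k_i+2,2k_i+3)$. In the former case $b_i(s)=k_i$ and $\sigma_i=1$. In the latter case $b_i(s)=k_i+1$ and $\sigma_i=0$. Either way, $b_i(p)=b_i(s)$ and $\veps_i(p)=\sigma_i$. Therefore $b(p)=b(s)$ and $\veps(p)\in[\veps(s),\sigma]$. This contradicts the $\sigma$-visibility of $s$.
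\end{proof}

It remains to average over $k$. For each $\sigma$, every block $b\in\{1,\dotsc,K-2\}^{d-1}$ equals $k+\one-\sigma$ for exactly one $k\in\{0,\dotsc,K-2\}^{d-1}$. So, by Claim~\ref{claim:identity},
\[
\sum_k\abs{S_k}\ge\sum_{b\in\{1,\dotsc,K-2\}^{d-1}}\ \sum_\sigma\abs{V(b,\sigma)}=(K-2)^{d-1}\ell.
\]
There are $(K-1)^{d-1}$ values of $k$. By \eqref{eq:K}, one of them satisfies
\[
\abs{S_k}\ge\Bigl(1-\frac1{K-1}\Bigr)^{d-1}\ell\ge\Bigl(1-\frac{d-1}{K-1}\Bigr)\ell>\ell-1.
\]
By Claim~\ref{claim:hole}, this $S_k$ is a hole of size at least $\ell$, which completes the proof.

\section{Proof of Theorem~\ref{thm:grid}}
Fix $\ell$. Call a family of Horton sets in $\R^d$ \emph{admissible} if it has arbitrarily large members, no member has a hole of size $\ell$, and every island of a member is a member.

Condition \eqref{eq:deep} is inherited by subsets of $A$ and $B$, so the restriction of a splitting to a subset is a splitting. Also, every fiber of a splitting is an island. Indeed, any two distinct labels lie in different halves of some dyadic interval, and we may apply \eqref{eq:deep} with $S=\emptyset$. It follows that the cells of a grid are islands too.

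Let $Q\subset\R^d$ be a Horton set, with $d\ge2$. A \emph{cylinder} of $Q$ is a subset $C$ such that $\pi(C)$ is an island of $\pi(Q)$. For example, any set of points that are consecutive in the order of first coordinates is a cylinder. A splitting of $Q$ is \emph{$M$-mixed} if every cylinder with at least $M$ points meets every fiber. The restriction of an $M$-mixed splitting to a cylinder is again $M$-mixed. The main step is the next lemma.

\begin{lemma}\label{lem:mixed}
Let $\cF$ be an admissible family in $\R^d$, where $d\ge2$. For every $n\ge0$ there is an $M$ such that $\cF$ has arbitrarily large members that admit an $M$-mixed splitting of depth $n$.
\end{lemma}
\begin{proof}
Call a subset $S$ of a Horton set $A$ \emph{open above} in $A$ if no $p\in A$ belongs to $(S\setminus\{p\})^+$. Let $u^+(A)$ be the largest size of such a subset. Define \emph{open below} and $u^-(A)$ in the same way, with $-$ in place of $+$. Put $w(A)\eqdef u^+(A)+u^-(A)$. One-point sets are open in both senses. Open sets are holes, and so $w(A)<2\ell$ for all $A\in\cF$.

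\begin{claim}\label{claim:weight}
Let $C$ be a non-empty cylinder of $A$. Then $w(C)\le w(A)$. If $A=A_0\cup A_1$, where $A_0$ lies deep below $A_1$, both parts are non-empty, and $C$ misses one of them, then $w(C)<w(A)$.
\end{claim}
\begin{proof}
If $p\in A\setminus C$, then $\pi(p)\notin\conv\pi(C)$, and so $p\notin C^+\cup C^-$. Hence, a set that is open above or below in $C$ is so in $A$. Thus $u^+(C)\le u^+(A)$ and $u^-(C)\le u^-(A)$.

For the second assertion, we may assume by symmetry that $C\subseteq A_0$. Let $S$ be a largest set that is open above in $C$. It is non-empty, and is open above in $A$. Choose $r\in A_1$ that minimizes the distance from $\pi(r)$ to $\conv\pi(S)$. This distance is positive because $r\notin C$. We check that $S\cup\{r\}$ is open above in $A$.

If $p\in A_0$, then $p\notin(S\setminus\{p\})^+$, and so $p\notin\bigl((S\setminus\{p\})\cup A_1\bigr)^+$ by \eqref{eq:deep}. If $p=r$, then $p\notin S^+$. Finally, let $p\in A_1\setminus\{r\}$. Every point of $\conv\pi(S\cup\{r\})$ other than $\pi(r)$ is strictly closer to $\conv\pi(S)$ than $\pi(r)$ is. Since $\pi(p)\ne\pi(r)$, the choice of $r$ implies that $p\notin(S\cup\{r\})^+$. Therefore $u^+(A)\ge u^+(C)+1$.
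\end{proof}

We prove the lemma by induction on $n$. For $n=0$, take $M=1$. Suppose that $M$ works for depth $n$. Define the \emph{weight} of a splitting to be the sum of $w(A)$ over its fibers $A$. For a splitting of depth $n$ of a member of $\cF$, the fibers belong to $\cF$, and so the weight is less than $2^{n+1}\ell$. Hence, there is a least $W$ such that arbitrarily large members of $\cF$ admit an $M$-mixed splitting of depth $n$ and weight $W$. By the minimality of $W$, there is an $M'\ge M$ such that
\begin{equation}\label{eq:minimal}
\parbox{0.8\textwidth}{no member of $\cF$ with at least $M'$ points admits an $M$-mixed splitting of depth $n$ and weight less than $W$.}
\end{equation}

Let $Q\in\cF$ have at least $2M$ points, and let $\lambda$ be an $M$-mixed splitting of $Q$ of depth $n$ and weight $W$. As $Q$ contains two disjoint cylinders with $M$ points each, every fiber of $\lambda$ has at least two points. The fibers are layered, so each is a union of two non-empty sets, one deep below the other. Give the lower and the upper part of $\lambda^{-1}(j)$ the labels $2j$ and $2j+1$ respectively. This defines a splitting $\lambda'$ of depth $n+1$.

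We show that $\lambda'$ is $M'$-mixed. Let $C$ be a cylinder of $Q$ with at least $M'$ points. Then $C\in\cF$, and the restriction of $\lambda$ to $C$ is $M$-mixed. For every fiber $A$ of $\lambda$, the set $A\cap C$ is a non-empty cylinder of $A$. If $C$ missed a fiber of $\lambda'$, then by Claim~\ref{claim:weight} the restriction of $\lambda$ to $C$ would have weight less than $W$, contrary to \eqref{eq:minimal}. Since $Q$ can be arbitrarily large, the induction is complete.
\end{proof}

We now prove the following statement by induction on $d$: \emph{for all positive integers $n$ and $t$, every admissible family in $\R^d$ has a member that admits a grid of depth $n$ with at least $t$ points in each cell.} This implies Theorem~\ref{thm:grid}. Indeed, if the theorem had arbitrarily large counterexamples, their islands would form an admissible family violating the statement for $t=1$.

For $d=1$, take a member with at least $2^nt$ points, and cut it into $2^n$ runs of at least $t$ consecutive points.

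Let $d\ge2$, let $\cF$ be admissible, and take $M$ from Lemma~\ref{lem:mixed}. Let $\cG$ consist of the sets $\pi(Q)$, where $Q$ ranges over the members of $\cF$ that admit an $M$-mixed splitting of depth $n$. These are Horton sets in $\R^{d-1}$ of unbounded size, and they have no holes of size $\ell$. An island of $\pi(Q)$ is the projection of a cylinder of $Q$, and so belongs to $\cG$. Thus $\cG$ is admissible.

By the induction hypothesis, there is a $Q\in\cF$ with an $M$-mixed splitting $\lambda_d$ of depth $n$, such that $\pi(Q)$ has a grid $(\lambda_1,\dotsc,\lambda_{d-1})$ of depth $n$ with at least $tM$ points in each cell. The preimage of a cell is a cylinder of $Q$. Cutting it according to the first coordinate, we obtain $t$ disjoint cylinders of $Q$ with at least $M$ points each. Each of them meets every fiber of $\lambda_d$. Hence, every cell of $(\lambda_1,\dotsc,\lambda_d)$ has at least $t$ points.

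\section{Comparison with the earlier definitions}\label{sec:classical}
We check here that the constructions named in the introduction satisfy our definition.

\begin{lemma}\label{lem:classical}
Let $A,B\subset\R^d$ be finite, where $d\ge2$.
\begin{enumerate}
\item[(a)] The set $A$ lies deep below $B+te_d$ for all sufficiently large $t$.
\item[(b)] Suppose that $\abs{A},\abs{B}\ge d$, that $\pi$ is injective on $A\cup B$, and that $A\cup B$ and $\pi(A\cup B)$ are in general position. If $B$ is strictly above every hyperplane spanned by $A$, and $A$ is strictly below every hyperplane spanned by $B$, then $A$ lies deep below $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, it suffices to verify the first line of \eqref{eq:deep}. Let $p\in A$ and $S\subseteq A$ satisfy $p\notin S^+$. Then some non-vertical hyperplane has $p$ strictly below it and $S$ strictly above it. For large $t$, the set $B+te_d$ is above this hyperplane as well. As there are finitely many pairs $(p,S)$, this proves (a).

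For (b), we first find a hyperplane $G$ that is spanned by $d$ points of $A$, passes through $p$, and has no point of $S$ below it. If $\abs{S}<d$, extend $S\cup\{p\}$ to any $d$ points of $A$. Otherwise, consider the slopes of the non-vertical hyperplanes through $p$ with no point of $S$ below them. They form a non-empty polyhedron in $\R^{d-1}$. It contains no line, because the vectors $\pi(s-p)$ with $s\in S$ span $\R^{d-1}$. Any of its vertices gives the required $G$.

The set $B$ is strictly above $G$. So, $p\in(S\cup B)^+$ would imply $p\in\conv(S\cap G)$, which contradicts general position.
\end{proof}

The sets of Horton \cite{horton} and Valtr \cite{valtr} are defined by recursively dividing each projection into two parts that satisfy the condition in (b), or are subsets of two sets that do. So they are Horton sets in our sense.

The sets in \cite{bch} are obtained as follows. Starting from a single point, one repeatedly replaces the current set $U$ by $U\cup(U+te_i)$ with $t$ sufficiently large, first for $i=1$, then for $i=2$, and so on. One then uses a net to select a subset whose points differ in every coordinate. By (a), every such subset is a Horton set, however it is selected.

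\end{document}
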